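\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\LP}{\mathsf{LProb}_{\rho}}
\newcommand{\FP}{\mathsf{FinProb}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\C}{\mathsf{C}}

\begin{document}
\title{A Short Proof of the Universal Property of Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that the Shannon entropy is universal among monoidal natural transformations from the under category functor of $\rho$-th-power-summable distributions ($0<\rho<1$) to integrally closed ordered commutative monoids. For finite distributions, the pair formed by the Hartley and Shannon entropies takes its place. We give a short, self-contained proof of this theorem for every $\rho\ge0$, in which the only limit theorem is the weak law of large numbers. Majorization, catalysis theorems and codes with exactly prescribed marginals are not needed. The main observation is that rotating a random word by an independent random offset makes its letters identically distributed, while the entropy of the offset cancels. Infinite supports are handled by placing the tails of all tensor powers side by side in one distribution. The characterization of Acz\'el, Forte and Ng follows from the same argument.
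\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\rho\ge0$, and let $\LP$ be the category of strictly positive probability mass functions $P$ on finite or countable sets with $\sum_x P(x)^\rho<\infty$, with measure-preserving maps as morphisms. For $\rho=0$ this is the category $\FP$ of finite probability spaces. When $\rho<1$, the Shannon entropy $H=H_1$ is finite on $\LP$ and has three basic properties. It is \emph{monotone}:
\begin{equation}
H(Y)\le H(X)\quad\text{if $Y$ is a function of $X$};\label{eq:mono}
\end{equation}
it is \emph{additive}:
\begin{equation}
H(X,Y)=H(X)+H(Y)\quad\text{if $X$ and $Y$ are independent};\label{eq:add}
\end{equation}
and it is \emph{subadditive}:
\begin{equation}
H(X,Y)\le H(X)+H(Y).\label{eq:sub}
\end{equation}
On $\FP$, the Hartley entropy $H_0$ has the same properties. Li \cite{Li} observed that a function with these properties and with values in an ordered commutative monoid $\W$ amounts to a monoidal natural transformation $-/\LP\Rightarrow\Delta_{\W}$. His main result \cite[Theorems 12 and 17]{Li} is the following.

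\medskip

\emph{Among the monoidal natural transformations $-/\LP\Rightarrow\Delta_{\W}$, with $\W$ an integrally closed ordered commutative monoid (or abelian group), the universal one is $(H_0,H_1)$ if $\rho=0$, is $H_1$ if $0<\rho<1$, and is zero if $\rho\ge1$.}

\medskip

In this paper we give a short proof of the whole statement. What has to be shown is that any $H$ satisfying \eqref{eq:mono}--\eqref{eq:sub} respects the order in which the universal entropy places distributions. There are three steps.
\begin{itemize}
\item (Rotation, Lemma \ref{lem:rot}) Every random word of length $n$ has $H$ at most $nH(\bar Q)$, where $\bar Q$ is the average of the distributions of its letters.
\item (Coding, Lemma \ref{lem:code}) For finite $P$ and $Q$, an injection sending $P$-typical words to $Q$-typical words gives $H(P)\le H(\bar Q)$ with $\bar Q$ close to $Q$. A second use of the rotation lemma passes from $\bar Q$ to $Q$.
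\item (Tails, Lemma \ref{lem:tail}) The tails of all the powers $P^{\otimes k}$ are quotients of one distribution, so discarding them costs an amount independent of $k$.
\end{itemize}

\subsection{Previous Works}

Acz\'el, Forte and Ng \cite{AFN} showed, by means of functional equations, that a nonnegative real-valued additive and subadditive entropy of finite distributions is a nonnegative combination of $H_0$ and $H_1$. See \cite[Section 3.4.2]{Jaksic} for an exposition, and \cite{BFL} for a categorical characterization based on other axioms.

The proof in \cite{Li} first adapts a lemma of \cite{AFN} to show that $H$ is Schur-concave. It then invokes the theorem of M\"uller and Pastena \cite{MP} on majorization with correlated auxiliary systems. That theorem rests in turn on the Klimesh--Turgut criterion for catalytic majorization \cite{Klimesh,Turgut} and on estimates for the R\'enyi entropies of all orders. Infinite supports are reached in \cite{Li} through an infinite sequence of independent tails and the Borel--Cantelli lemma.

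Two later works are the closest to ours. Wilming \cite[Lemma 1]{Wilming} proved that if $H_0(P)\le H_0(Q)$ and $H_1(P)<H_1(Q)$, then some $P^{\otimes n}$ majorizes a distribution whose marginals are all exactly $Q$. He uses typicality on a neighborhood of $Q$, followed by an argument from convex geometry. Together with Schur-concavity, his lemma can replace \cite{MP} in the proof of the theorem above. Li, Chen and Asoodeh \cite[Theorem 4]{LCA} found the optimal rate of zero-error codes in which every letter has exactly the distribution $Q$. From it they deduced a characterization of real-valued entropies under variants of subadditivity \cite[Theorem 9]{LCA}.

The plan of encoding $P^{\otimes n}$ into letters distributed like $Q$, and then applying subadditivity, is therefore already in \cite{Wilming,LCA}. Our contribution is to show that the demanding requirements on the encoding can be dropped. The marginals need not be exact, and the decoder may be told the random offset. The most basic typical-set code then suffices, and majorization does not enter.

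Several smaller ideas are also borrowed. The rotation lemma is a relative of the swap-and-cancel argument in \cite[Lemma 1]{AFN} and \cite[Lemma 14]{Li}. Random permutations or shifts are used to equalize marginals in \cite{Wilming,LCA}, and auxiliary randomness serves as a catalyst in \cite{DFLY,Boes,SS}. Typical sets go back to Shannon \cite{Shannon}, and we use the form in \cite{OR}. From \cite{Li} we take the reductions of Section \ref{sec:pre}, the auxiliary distributions called $G$ below, and the idea of bounding tails by one fixed distribution, for which we substitute a disjoint union for the infinite product. Everything that we use is proved below, apart from the weak law of large numbers and the textbook fact \cite{CT} that $H_0$ and $H_1$ satisfy \eqref{eq:mono}--\eqref{eq:sub}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cl}
\textbf{Symbol} & \textbf{Meaning}\\ \hline
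$\mathbb N$ & The positive integers\\
$I$ & The distribution on one point\\
$P\otimes Q$, $P^{\otimes n}$ & Product distribution, $n$-fold product\\
$H_0(P)$ & $\log|\mathrm{supp}(P)|$\\
$H_1(P)$ & $\sum_x P(x)\log(1/P(x))$\\ \hline
\end{tabular}
\medskip
\caption{Notation. Logarithms are to base $2$.}
\end{table}

\section{Preliminaries}\label{sec:pre}

An \emph{ordered commutative monoid} is a commutative monoid $\W$ with a partial order such that $x\le y$ implies $x+z\le y+z$. It is \emph{integrally closed} if, for all $x,y,a,b\in\W$,
\begin{equation}
kx+a\le ky+b\ \text{ for all }k\in\mathbb N\quad\Longrightarrow\quad x\le y.\label{eq:ic}
\end{equation}
These monoids and their order-preserving homomorphisms form the category $\mathsf{IcOrdCMon}$. The groups and the ordered rational vector spaces among them form $\mathsf{IcOrdAb}$ and $\mathsf{IcOrdVect}_{\mathbb Q}$. Throughout, $\W\in\mathsf{IcOrdCMon}$.

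\begin{lem}\label{lem:cancel}
Let $x,y,z\in\W$ and $n\in\mathbb N$.
\begin{enumerate}
\item If $x+z\le y+z$, then $x\le y$.
\item If $x,y\ge0$ and $nx\le ny$, then $x\le y$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), induction gives $kx+z\le ky+z$ for all $k$. In (2), putting $q=\lceil k/n\rceil$ gives $kx\le qnx\le qny\le ky+ny$ for all $k$. Now apply \eqref{eq:ic}.
\end{proof}

Write $\C=\LP$. For $\rho\ge1$ the summability condition is vacuous, so we may assume $0\le\rho\le1$. Then $\C$ is closed under products. It is also closed under \emph{quotients}, that is, images under functions, because $(\sum_i t_i)^\rho\le\sum_i t_i^\rho$ for $t_i>0$. We always delete points of mass zero, and write $H(X)$ for the value of $H$ at the distribution of $X$.

\begin{defn}[Entropy]
An \emph{entropy} is a function $H$ from the objects of $\C$ to some $\W$, such that $H(I)=0$ and \eqref{eq:mono}--\eqref{eq:sub} hold whenever the joint distribution of $X$ and $Y$ is in $\C$. An entropy $\Phi:\C\to\mathsf M$ is \emph{universal} in one of the three categories above if $\mathsf M$ is in that category, and every entropy $H:\C\to\W$ with $\W$ in that category equals $F\Phi$ for a unique morphism $F:\mathsf M\to\W$.
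\end{defn}

By \eqref{eq:mono}, an entropy satisfies $H\ge H(I)=0$, and $H(X)=H(Y)$ whenever $X$ and $Y$ determine each other.

We recall the categorical formulation. The under category $P/\C$ consists of the random variables $X:P\to A$. It is monoidal, with the joint variable $(X,Y)$ as product and $P\to I$ as unit. Precomposition makes $-/\C$ a contravariant functor from $\C$ to monoidal categories and lax monoidal functors. This functor is itself lax monoidal, with coherence maps given by $(X,Y)\mapsto X\otimes Y$ and by $\mathrm{id}_I$. We view $\W$ as a monoidal category with an arrow $x\to y$ when $x\ge y$. The constant functor at $\W$, with coherence maps $+$ and $0$, is denoted by $\Delta_{\W}$.

\begin{prop}\label{prop:translate}
The formula $h_P(X:P\to A)=H(A)$ defines a bijection between entropies $H:\C\to\W$ and monoidal natural transformations $h:-/\C\Rightarrow\Delta_{\W}$. It commutes with postcomposition by morphisms $\W\to\W'$.
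\end{prop}

\begin{proof}
All diagrams in the poset $\W$ commute. So $h$ is just a family of functions $h_P$, from the objects of $P/\C$ to $\W$, such that:
\begin{itemize}
\item ($h$ is natural) $h_P(Xg)=h_Q(X)$ for $g:P\to Q$;
\item ($h_P$ is a functor) $h_P(fX)\le h_P(X)$;
\item ($h_P$ is lax monoidal) $h_P(X,Y)\le h_P(X)+h_P(Y)$ and $h_P(P\to I)\le0$;
\item ($h$ is monoidal) $h_{P\otimes Q}(X\otimes Y)=h_P(X)+h_Q(Y)$ and $h_I(\mathrm{id}_I)=0$.
\end{itemize}
The first condition holds exactly when $h$ has the stated form, with $H(A)=h_A(\mathrm{id}_A)$. The other three then become \eqref{eq:mono}, \eqref{eq:sub} and \eqref{eq:add}, together with $H(I)=0$. The claim about postcomposition is clear from the formula.
\end{proof}

A universal entropy is therefore the same thing as a universal monoidal natural transformation, which is the reflection morphism of \cite{Li}. We will recognize one by the following criterion, in which $\mathbb R^d$ carries the product order.

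\begin{lem}\label{lem:crit}
Let $\Phi:\C\to\mathbb R^d$ be an entropy with range $\mathsf M$. Suppose that every entropy $H:\C\to\W$ satisfies
\begin{equation}
\Phi(P)\le\Phi(Q)\quad\Longrightarrow\quad H(P)\le H(Q).\label{eq:order}
\end{equation}
Then $\Phi:\C\to\mathsf M$ is universal in $\mathsf{IcOrdCMon}$. With codomain the group $\mathsf M-\mathsf M$, or the rational span of $\mathsf M$, it is universal in $\mathsf{IcOrdAb}$ or $\mathsf{IcOrdVect}_{\mathbb Q}$, respectively.
\end{lem}

\begin{proof}
The three codomains are submonoids of $\mathbb R^d$, hence integrally closed. We are forced to put $F(\Phi(P))=H(P)$. By \eqref{eq:order}, $F$ is well defined and order-preserving on $\mathsf M$, and by \eqref{eq:add} it is a homomorphism. If $\W$ is a group, or a rational vector space, then $F$ extends uniquely by $F(a-b)=F(a)-F(b)$, or by $F((a-b)/n)=(F(a)-F(b))/n$. These extensions preserve order, since $a-b\ge0$ implies $F(a)\ge F(b)$.
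\end{proof}

\section{The Universal Entropy of Finite Distributions}\label{sec:fin}

We begin with the case $\rho=0$. Two lemmas precede the proof.

\begin{thm}\label{thm:fin}
On $\FP$, the universal entropy in $\mathsf{IcOrdCMon}$ is $(H_0,H_1)$, with codomain
\[
\{(0,0)\}\cup\{(\log m,b):\ m\in\mathbb N,\ 0<b\le\log m\}\subseteq\mathbb R^2.
\]
It is also universal in $\mathsf{IcOrdAb}$ with codomain $(\log\mathbb Q_{>0})\times\mathbb R$, and in $\mathsf{IcOrdVect}_{\mathbb Q}$ with codomain $(\mathbb Q\log\mathbb Q_{>0})\times\mathbb R$.
\end{thm}

For the rest of this section, fix an entropy $H:\FP\to\W$.

\begin{lem}[Rotation]\label{lem:rot}
Let $Y_1,\ldots,Y_n$ be jointly distributed random variables with values in a common finite set, and let $\bar Q$ be the average of their $n$ distributions. Then
\[
H(Y_1,\ldots,Y_n)\le nH(\bar Q).
\]
\end{lem}

\begin{proof}
Read indices modulo $n$, and let $S$ be uniform on $\mathbb Z/n\mathbb Z$ and independent of $(Y_1,\ldots,Y_n)$. Each $Y_{S+i}$ has distribution $\bar Q$. Given $S$, the word and its rotation by $S$ determine each other. Hence
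\[
H(S)+H(Y_1,\ldots,Y_n)=H(S,Y_{S+1},\ldots,Y_{S+n})\le H(S)+nH(\bar Q).
\]
Cancel $H(S)$ by Lemma \ref{lem:cancel}(1).
\end{proof}

\begin{lem}[Coding]\label{lem:code}
If $P,Q\in\FP$ satisfy $H_0(P)\le H_0(Q)$ and $H_1(P)<H_1(Q)$, then $H(P)\le H(Q)$.
\end{lem}

\begin{proof}
Let $\mathcal X,\mathcal Y$ be the supports of $P,Q$. Fix $k\in\mathbb N$, and choose $0<\epsilon<1/k$ with $(1+\epsilon)H_1(P)<(1-\epsilon)H_1(Q)$. Let $A_n\subseteq\mathcal X^n$ be the set of words in which every letter $a$ has relative frequency between $(1-\epsilon)P(a)$ and $(1+\epsilon)P(a)$. Define $B_n\subseteq\mathcal Y^n$ from $Q$ in the same way. By the weak law of large numbers, $P^{\otimes n}(A_n)\to1$ and $Q^{\otimes n}(B_n)\to1$. Each word in $A_n$ has probability at least $2^{-(1+\epsilon)nH_1(P)}$, and each word in $B_n$ has probability at most $2^{-(1-\epsilon)nH_1(Q)}$. So for large $n$,
\[
|A_n|\le2^{(1+\epsilon)nH_1(P)}\le\tfrac12\,2^{(1-\epsilon)nH_1(Q)}\le|B_n|.
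\]
Since also $|\mathcal X^n|\le|\mathcal Y^n|$, there is an injection $c:\mathcal X^n\to\mathcal Y^n$ with $c(A_n)\subseteq B_n$.

Let $X\sim P^{\otimes n}$, and let $\bar Q$ be the average of the distributions of the letters of $c(X)$. Lemma \ref{lem:rot} gives $nH(P)=H(c(X))\le nH(\bar Q)$, and so by Lemma \ref{lem:cancel}(2),
\begin{equation}
H(P)\le H(\bar Q).\label{eq:first}
\end{equation}
Now $\bar Q(b)$ is the expected relative frequency of $b$ in $c(X)$. Taking $n$ large enough, we therefore have
\[
\bar Q(b)\le(1+\epsilon)Q(b)+\mathbb P(X\notin A_n)\le(1+1/k)Q(b)\quad\text{for all }b\in\mathcal Y.
\]
This says that $R=(k+1)Q-k\bar Q$ is a probability distribution. Apply Lemma \ref{lem:rot} to $k+1$ independent letters, $k$ of them with distribution $\bar Q$ and one with distribution $R$. Their average distribution is $Q$, so with \eqref{eq:first} we obtain
\[
kH(P)\le kH(\bar Q)+H(R)\le kH(Q)+H(Q).
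\]
As $k$ was arbitrary, \eqref{eq:ic} gives $H(P)\le H(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
Suppose $H_0(P)\le H_0(Q)$ and $H_1(P)\le H_1(Q)$, and let $G$ be a fair coin. Lemma \ref{lem:code} applies to $P^{\otimes k}$ and $Q^{\otimes k}\otimes G$, and gives $kH(P)\le kH(Q)+H(G)$ for all $k$. Thus $H(P)\le H(Q)$, which is \eqref{eq:order}, and Lemma \ref{lem:crit} applies.

It remains to identify the codomains. On distributions with exactly $m\ge2$ atoms, $H_1$ has range $(0,\log m]$ by the intermediate value theorem. So the range of $(H_0,H_1)$ is as stated. The group it generates contains an interval of $\{0\}\times\mathbb R$ and projects onto $\log\mathbb Q_{>0}$, so it is $(\log\mathbb Q_{>0})\times\mathbb R$. The rational span is then as stated too.
\end{proof}

This argument used monotonicity only through two of its consequences: $H\ge0$, and invariance under relabeling. Moreover, an order-preserving homomorphism from a subgroup of $\mathbb R$ to $\mathbb R$ is multiplication by a nonnegative constant. Taking $\W=\mathbb R$, we thus recover the characterization in \cite{AFN}: a nonnegative function of finite distributions that ignores labels and zero masses, and satisfies \eqref{eq:add} and \eqref{eq:sub}, equals $\alpha H_0+\beta H_1$ for some $\alpha,\beta\ge0$.

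\section{The Universal Entropy of Power-Summable Distributions}\label{sec:inf}

We turn to the remaining values of $\rho$.

\begin{thm}\label{thm:inf}
On $\LP$, the universal entropy in $\mathsf{IcOrdCMon}$ is
\[
\begin{array}{ll}
H_1:\LP\to\mathbb R_{\ge0} & \text{if }0<\rho<1,\\[2pt]
0:\LP\to\{0\} & \text{if }\rho\ge1.
\end{array}
\]
The same holds in $\mathsf{IcOrdAb}$ and $\mathsf{IcOrdVect}_{\mathbb Q}$, with $\mathbb R$ in place of $\mathbb R_{\ge0}$.
\end{thm}

Assume $0<\rho\le1$, and fix an entropy $H:\LP\to\W$. One more lemma reduces the theorem to the finite case.

\begin{lem}[Tails]\label{lem:tail}
For each $P\in\LP$ there is a $T\in\LP$ such that, for every $k\in\mathbb N$, some finite quotient $P_k$ of $P^{\otimes k}$ satisfies
\[
kH(P)\le H(P_k)+H(T).
\]
\end{lem}

\begin{proof}
For each $k$, choose a finite set $S_k$ of words of length $k$ with
\begin{equation}
\sum_{x\notin S_k}P^{\otimes k}(x)^\rho\le2^{-k}.\label{eq:tail}
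\end{equation}
For all $k$ at once, let $T$ give mass $P^{\otimes k}(x)$ to each word $x\notin S_k$ of length $k$. These masses add up to at most $1$, by \eqref{eq:tail} and $t\le t^\rho$. Put the remaining mass on a new point $*$. Then $\sum_xT(x)^\rho\le2$, so $T\in\LP$.

Let $X\sim P^{\otimes k}$. Define $(X',X'')=(X,*)$ if $X\in S_k$, and $(X',X'')=(*,X)$ otherwise. The distribution $P_k$ of $X'$ is a finite quotient of $P^{\otimes k}$. The distribution of $X''$ is the quotient of $T$ obtained by sending all words of length other than $k$ to $*$. Hence
\[
kH(P)=H(X',X'')\le H(X')+H(X'')\le H(P_k)+H(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
If $\rho<1$, let $\Phi=H_1$. It is finite because $t\log(1/t)=O(t^\rho)$ on $(0,1]$, and its range is $\mathbb R_{\ge0}$. In this case let $G(j)=2^{-j}$ for $j\in\mathbb N$. If $\rho=1$, let $\Phi=0$, and let $G$ have infinite Shannon entropy; for instance, spread mass $2^{-j}$ evenly over $2^{2^j}$ new points for each $j\in\mathbb N$. In both cases $G\in\LP$. By Lemma \ref{lem:crit}, it suffices to prove \eqref{eq:order}.

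Suppose $\Phi(P)\le\Phi(Q)$, take $T$ and $P_k$ from Lemma \ref{lem:tail}, and put $D=Q^{\otimes k}\otimes G$. Then $H_1(P_k)<H_1(D)$. For $\rho<1$ this is because $H_1(P_k)\le kH_1(P)\le kH_1(Q)$, and for $\rho=1$ it is because $H_1(D)=\infty$.

List the infinitely many atoms of $D$, and let $D_m$ be the quotient that keeps the first $m$ and merges the rest. As $m\to\infty$, we have $H_0(D_m)\to\infty$ and $H_1(D_m)\to H_1(D)$. So for large $m$, Lemma \ref{lem:code}, applied to the restriction of $H$ to $\FP$, gives $H(P_k)\le H(D_m)\le H(D)$. Therefore
\[
kH(P)\le kH(Q)+H(G)+H(T)\quad\text{for all }k\in\mathbb N.
\]
Neither $G$ nor $T$ depends on $k$, so \eqref{eq:ic} gives $H(P)\le H(Q)$.
\end{proof}

By Proposition \ref{prop:translate}, Theorems \ref{thm:fin} and \ref{thm:inf} together are the theorem stated in the introduction.

The proof also shows that $H_1$ is universal on the category of all distributions of finite Shannon entropy \cite[Theorem 18]{Li}. In place of \eqref{eq:tail}, require that the words outside $S_k$ contribute at most $2^{-k}$ both to the total mass and to the Shannon entropy of $P^{\otimes k}$. Then $H_1(T)\le2$, and the rest proceeds as for $0<\rho<1$.

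\section{Conclusion and Discussions}

We have derived the universal property of entropy, for all $\rho\ge0$ and all integrally closed codomains, from a random rotation, a typical-set code and a disjoint union of tails. The characterization of conditional entropy in \cite[Section 10]{Li} is deduced there from the finite case, so it too no longer depends on majorization. We have not reproved the finer description of the universal entropy of $\FP$ among merely cancellative monoids \cite[Theorem 11]{Li}. The main theorem does not need it, and our Lemma \ref{lem:code} relies on integral closedness.

The rotation lemma uses only cancellation and the presence of a classical control variable. It may therefore be useful in other categories where additive and subadditive invariants are studied.

\end{document}
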